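\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Hn}{\mathbb H^n}
\newcommand{\R}{\mathbb R}
\newcommand{\oL}{\overline\Lambda}

\begin{document}

\title[Short proofs for the higher order Brezis-Nirenberg problem]
{The higher order Brezis-Nirenberg problem on hyperbolic spaces:
Short proofs of existence, nonexistence and symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the existence, nonexistence and symmetry theorems of
Li, Lu and Yang for the critical equation $P_ku-\lambda u=|u|^{q-2}u$, where
$P_k$ is the GJMS operator of $\Hn$. Existence on bounded domains follows from
one nonnegative quadratic form. This form gives both the equation for the weak
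limit of a minimizing sequence and the strict energy inequality. Applied to
symmetric functions, it also gives solutions on $\Hn$ and on geodesic balls for
every $n>2k$ and every positive $\lambda$ below the spectrum, with no threshold
in low dimensions.
\end{abstract}

\maketitle

{\small\noindent{\bf Keywords:} Brezis-Nirenberg problem, hyperbolic spaces,
GJMS operators, critical dimensions, moving planes.}

\section{Introduction}

Brezis and Nirenberg \cite{BN} proved that the Dirichlet problem for
$-\Delta u=\lambda u+u^{(n+2)/(n-2)}$ on a bounded domain of $\R^n$, $n\ge4$,
has a positive solution whenever $\lambda$ lies between zero and the first
eigenvalue. They showed that compactness is restored when the associated
quotient falls below the best Sobolev constant. For $(-\Delta)^k$ the
corresponding theorem is due to Gazzola \cite{Ga}. The dimensions $2k<n<4k$ are
exceptional, as observed by Pucci and Serrin \cite{PS}. Second order problems
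on the hyperbolic space $\Hn$ were treated in \cite{Be,MS,St}.

Throughout this paper $2\le k<n/2$ and $q=\frac{2n}{n-2k}$. The GJMS operator
\cite{GJMS} of order $2k$ on $\Hn$ is
\[
P_k=L_1\cdots L_k,\qquad
L_j=-\Delta_{\Hn}-\tfrac{(n-1)^2}{4}+\bigl(j-\tfrac12\bigr)^2 .
\]
Li, Lu and Yang \cite{LLY} studied the problem
\begin{equation}\label{P}
P_ku-\lambda u=|u|^{q-2}u\quad\text{in }\Omega\subset\Hn,
\qquad u\in W^{k,2}_0(\Omega).
\end{equation}
Solutions are understood in the weak sense. Let $S$ be the best $k$-th order
Sobolev constant of $\R^n$, and put
\[
\Lambda_1=\Lambda_1(P_k,\Omega)=\inf_{0\ne u\in C_0^\infty(\Omega)}
\frac{\int uP_ku\,dV}{\int u^2\,dV},\qquad
\oL=\prod_{j=1}^k\bigl(j-\tfrac12\bigr)^2 .
\]
Our main purpose is to give a simpler proof of their first main theorem,
\cite[Theorem 1.7]{LLY}. We need no regularity of the boundary.

\begin{theorem}\label{T1}
Let $\Omega\subset\Hn$ be a bounded domain. Then \eqref{P} has a nontrivial
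solution in each of the following cases:
\begin{itemize}
\item $n\ge4k$ and $0<\lambda<\Lambda_1$;
\item $2k+1\le n\le4k-1$ and $\Lambda^*<\lambda<\Lambda_1$, where $\Lambda^*$
is any positive number such that
$\Lambda_1-S\operatorname{Vol}(\Omega)^{-2k/n}\le\Lambda^*<\Lambda_1$.
\end{itemize}
\end{theorem}

The proof in \cite{LLY} uses the Helgason-Fourier transform, the Brezis-Lieb
lemma, and a theorem of Lu and Yang \cite[Theorem 1.7]{LY2} which rests on a
long test function computation. The usual Euclidean method \cite{BN,Ga} also
requires a compactness lemma, together with expansions of three integrals of a
truncated extremal. We keep the criterion of \cite{BN}, but replace both steps
by the observation that, if $\sigma$ is the infimum of $Q(v)$ over
$\|v\|_q=1$, then
\[
\phi\longmapsto Q(\phi)-\sigma\int|v|^{q-2}\phi^2
\]
is a nonnegative quadratic form for \emph{every} such $v$. By Cauchy-Schwarz,
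weak limits of minimizing sequences solve the equation, so strong convergence
need not be proved. Moreover, a minimizer lies in the kernel of its own form,
so truncating it costs at most the energy of the discarded tail. No expansion
is needed.

The other main theorems of \cite{LLY} also have short proofs. We call $\Omega$
\emph{star-shaped} if it has a point from which the geodesic segment to every
other point of $\Omega$ stays in $\Omega$. The next statement contains
\cite[Theorem 1.13]{LLY}, which concerns $C^{2k}(\overline\Omega)$ solutions on
bounded domains.

\begin{theorem}\label{T2}
Let $\Omega$ be star-shaped, bounded or not, and let $\lambda<0$. Then the only
solution of \eqref{P} is $u=0$.
\end{theorem}

On the entire space, \cite[Theorem 1.14]{LLY} gives a nontrivial solution for
$0<\lambda<\oL$ if $n\ge4k$, and for $\underline\Lambda<\lambda<\oL$ if
$2k+2\le n\le4k-1$. Here $\underline\Lambda$ is an explicit threshold taken
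from \cite{LY2}. On geodesic balls, \cite[Theorem 1.11]{LLY} gives another
positive threshold for $k=2$ and $n=5,6,7$, in terms of Legendre functions.
Both results are contained in the following one.

\begin{theorem}\label{T3}
For every $n>2k$, problem \eqref{P} has a sign-changing solution
\begin{itemize}
\item if $\Omega=\Hn$ and $0<\lambda<\oL$;
\item if $\Omega$ is a geodesic ball and $0<\lambda<\Lambda_1$.
\end{itemize}
\end{theorem}

\begin{remark}
These solutions are not minimizers of the unrestricted quotient. For the
attainment of that quotient, including at $\lambda=\oL$, see Lu and Tao
\cite{LT} and H.~Chen and R.~Chen \cite{CC}. Theorem \ref{T3} shows that the
nonexistence expected in \cite{LLY} for $n=2k+1$ can hold only in a restricted
class, such as positive solutions. Also, \cite[Remark 1.9]{LLY} proposes to
lower $\Lambda^*$ to $\underline\Lambda$ on every bounded domain. This is not
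part of their theorem, and we obtain it only for balls.
\end{remark}

The last statement is \cite[Theorem 1.15]{LLY}.

\begin{theorem}\label{T4}
Every positive solution of \eqref{P} on $\Omega=\Hn$ is a nonincreasing
function of the geodesic distance from some point.
\end{theorem}

We close with the origins of the ideas used. Inequality \eqref{tail} below is
the elementary converse of the Bianchi-Egnell stability inequality
\cite{BE,CFW}; here it takes the place of the test function expansion.
Inequality \eqref{CS} is related to the duality of extremizing sequences in
\cite[Section 3.1]{LT}. The work closest to Theorem \ref{T3} is that of Manna
and Manna \cite{MM} for $k=1$. They truncate an equivariant Euclidean extremal
from \cite{CL} and exploit its improved decay. Rotations of high order were
used earlier by Fortunato and Jannelli \cite{FJ}. What we add is that such a
rotation gives the decay needed for any $k$ by a hole-filling argument, without
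regularity theory. For Theorem \ref{T2} we adapt the dilation argument of
Ros-Oton and Serra \cite{RS} in place of a Pohozaev identity. For Theorem
\ref{T4} we use the integral moving plane method of \cite{CLO}, as in
\cite{LLY}, but a Neumann series replaces the analysis of the Green's function
in \cite[Theorem 1.16]{LLY}.

Section 2 contains the preliminaries and the quadratic form. Section 3
completes the proof of Theorem \ref{T1}. Sections 4, 5 and 6 prove Theorems
\ref{T3}, \ref{T2} and \ref{T4}, respectively.

\section{Notation and preliminaries}

\subsection{The Euclidean Sobolev inequality}
Put $a=\frac{n-2k}{2}$. Let $D$ be the completion of $C_0^\infty(\R^n)$ for
\[
\langle v,\phi\rangle=\int\nabla^kv\cdot\nabla^k\phi\,dx,\qquad
\|v\|^2=\langle v,v\rangle,
\]
and let $D(\Omega)$ be the closure of $C_0^\infty(\Omega)$ in $D$. The sharp
Sobolev inequality \cite{CT,Lieb} states that $S\|v\|_q^2\le\|v\|^2$ on $D$,
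with equality for $v=(1+|x|^2)^{-a}$. Both norms are invariant under
translations and under $v\mapsto s^av(s\,\cdot)$. The space $D$ embeds in
$H^k_{\rm loc}$. By Rellich's theorem, a bounded sequence in $D$ therefore has
a subsequence converging weakly, in $L^2_{\rm loc}$ and almost everywhere. We
pass to such subsequences without comment.

\subsection{The two models of $\Hn$}
The hyperbolic metric is $p^2|dx|^2$, with $p=1/x_n$ on the half space
$\{x_n>0\}$ and $p=2/(1-|x|^2)$ on the unit ball. The space $W_0^{k,2}(\Omega)$
is the completion of $C_0^\infty(\Omega)$ for the squared norm
$\sum_{j=0}^k\int u(-\Delta_{\Hn})^ju\,dV$. Since
$-\Delta_{\Hn}\ge(n-1)^2/4$, the spectral theorem shows that $P_k\ge\oL$ and
that $\int uP_ku\,dV$ is an equivalent squared norm.

Conformal covariance \cite{GJMS,LY1} gives
$P_ku=p^{-n/2-k}(-\Delta)^k(p^au)$ in both models. So for $v=p^au$,
\[
\int uP_ku\,dV=\|v\|^2,\qquad \int u^2dV=\int p^{2k}v^2dx,\qquad
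\int|u|^qdV=\int|v|^qdx .
\]
Thus $u\mapsto v$ identifies $W^{k,2}_0(\Omega)$ with $D(\Omega)$, and
\eqref{P} becomes
\begin{equation}\label{W}
Q_\lambda(v,\phi):=\langle v,\phi\rangle-\lambda\int p^{2k}v\phi\,dx
=\int|v|^{q-2}v\phi\,dx\qquad\text{for all }\phi\in D(\Omega).
\end{equation}
For a bilinear form $Q$ we write $Q(v)=Q(v,v)$. If $0\le\lambda<\Lambda_1$,
then $(1-\lambda/\Lambda_1)\|v\|^2\le Q_\lambda(v)\le\|v\|^2$ on $D(\Omega)$.
Note that $\Lambda_1\ge\oL$ for every $\Omega$.

\subsection{A nonnegative quadratic form}
Let $X\ne\{0\}$ be a closed subspace of $D$, and let $Q$ be a scalar product on
$X$ equivalent to $\langle\cdot,\cdot\rangle$. Put
\[
\sigma=\inf\{Q(v):v\in X,\ \|v\|_q=1\}>0 .
\]
Minimizers and minimizing sequences are always normalized in $L^q$.

\begin{lemma}\label{form}
{\rm(a)} For $v,\phi\in X$ with $\|v\|_q=1$,
\begin{equation}\label{CS}
\Bigl|Q(v,\phi)-\sigma\int|v|^{q-2}v\phi\,dx\Bigr|^2
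\le(Q(v)-\sigma)\,Q(\phi).
\end{equation}
A weak limit $v$ of a minimizing sequence satisfies
$Q(v,\phi)=\sigma\int|v|^{q-2}v\phi\,dx$ for all $\phi\in X$. If $v\ne0$, then
$v$ is a minimizer.

{\rm(b)} If $U$ is a minimizer, then for all $\phi\in X$,
\begin{equation}\label{tail}
Q(\phi)-\sigma\|\phi\|_q^2\le Q(U-\phi).
\end{equation}
\end{lemma}

\begin{proof}
Let $B_v(\phi,\psi)=Q(\phi,\psi)-\sigma\int|v|^{q-2}\phi\psi\,dx$. By
H\"older's inequality,
\[
0\le Q(\phi)-\sigma\|\phi\|_q^2\le B_v(\phi)\le Q(\phi).
\]
The Cauchy-Schwarz inequality for $B_v$ now gives \eqref{CS}. Along a
minimizing sequence $v_m\rightharpoonup v$, the right side of \eqref{CS} tends
to zero. The functions $|v_m|^{q-2}v_m$ are bounded in $L^{q'}$ and converge
almost everywhere, hence weakly, to $|v|^{q-2}v$. This gives the equation.
Taking $\phi=v$, we get $\sigma\|v\|_q^2\le Q(v)=\sigma\|v\|_q^q$. Since
$\|v\|_q\le1$, either $v=0$ or $v$ is a minimizer.

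For (b), \eqref{CS} gives $B_U(U,\cdot)=0$. Hence
$B_U(\phi)=B_U(U-\phi)\le Q(U-\phi)$.
\end{proof}

\section{Existence on bounded domains: Proof of Theorem \ref{T1}}

We use the half space model. Let $0<\lambda<\Lambda_1$, and let $\sigma$ be the
infimum above for $X=D(\Omega)$ and $Q=Q_\lambda$.

\medskip\noindent{\bf Step 1: it suffices to show $\sigma<S$.}
Let $v_m\rightharpoonup v$ be a minimizing sequence. Since $\Omega$ is bounded,
$p$ is bounded on $\Omega$ and $v_m\to v$ in $L^2$. Therefore
\[
\lambda\int p^{2k}v^2dx=\lim_{m\to\infty}\bigl(\|v_m\|^2-Q_\lambda(v_m)\bigr)
\ge S-\sigma .
\]
If $\sigma<S$, then $v\ne0$, and $\sigma^{1/(q-2)}v$ solves \eqref{W} by Lemma
\ref{form}(a).

\medskip\noindent{\bf Step 2: the case $n\ge4k$.}
Let $U=c(1+|x|^2)^{-a}$ with $\|U\|_q=1$. Fix a radial
$\eta\in C_0^\infty(B_2)$ with $0\le\eta\le1$ and $\eta=1$ on $B_1$, and put
\[
U_R=\eta(\cdot/R)\,U,\qquad E(R)=\|U-U_R\|^2 .
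\]
Lemma \ref{form}(b), applied on $D$, gives $\|U_R\|^2-S\|U_R\|_q^2\le E(R)$.

After an isometry, $\Omega$ contains a Euclidean ball $B_{2r}(e_n)$, where
$e_n=(0,\dots,0,1)$ and $2r<1$. On this ball $p\ge\frac12$. So
$v_R(x)=(R/r)^aU_R\bigl(R(x-e_n)/r\bigr)$ belongs to $D(\Omega)$ and satisfies
\begin{equation}\label{test}
R^{2k}\bigl(Q_\lambda(v_R)-S\|v_R\|_q^2\bigr)
\le R^{2k}E(R)-\lambda\Bigl(\frac r2\Bigr)^{2k}\int_{B_R}U^2dx .
\end{equation}
The function $U-U_R$ vanishes on $B_R$, and
$|\nabla^k(U-U_R)|\le C|x|^{k-n}$ for $R\ge1$. Hence
$R^{2k}E(R)\le CR^{4k-n}$. If $n>4k$, this tends to zero as $R\to\infty$. If
$n=4k$, it stays bounded, while $\int_{B_R}U^2dx\to\infty$ because
$U^2\sim c^2|x|^{-n}$. In both cases the right side of \eqref{test} is negative
for large $R$, and so $\sigma<S$.

\medskip\noindent{\bf Step 3: the case $2k<n<4k$.}
As in \cite{LLY}, we use H\"older's inequality. For
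$u\in C_0^\infty(\Omega)$,
\[
\sigma\operatorname{Vol}(\Omega)^{-2k/n}\int u^2dV
\le\sigma\Bigl(\int|u|^qdV\Bigr)^{2/q}\le\int(uP_ku-\lambda u^2)\,dV .
\]
Taking the infimum over $\int u^2dV=1$ gives
$\sigma\le(\Lambda_1-\lambda)\operatorname{Vol}(\Omega)^{2k/n}$. This is less
than $S$ when $\lambda>\Lambda^*$, and Theorem \ref{T1} is proved. \qed

\section{Existence on the entire space and on balls: Proof of Theorem \ref{T3}}

We repeat the argument in a class of functions whose extremal decays quickly in
every dimension. Since $n\ge5$, we can write
$x=(z,y)\in\mathbb C^2\times\R^{n-4}$, with $x_n$ the last coordinate of $y$.
For $\ell\in\mathbb N$, let $X_\ell$ consist of the $v\in D$ such that
\begin{equation}\label{sym}
v(e^{i\theta}z,y)=v(z,y)\quad(\theta\in\R),\qquad
v(e^{i\pi/\ell}z_1,z_2,y)=-v(z_1,z_2,y).
\end{equation}
This closed subspace contains $\eta(x)\operatorname{Re}(z_1\bar z_2)^\ell$, and
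its nonzero elements change sign. It is preserved by dilations, by translations
in $y$ and by radial cut-offs.

The rotations in \eqref{sym} generate a compact group. Averaging over this
group, with the signs in \eqref{sym}, defines a bounded projection $\Pi$ of $D$
onto $X_\ell$. It preserves $C_0^\infty(\Omega)$ for every invariant $\Omega$.
In particular $X_\ell\cap C_0^\infty(\R^n)$ is dense in $X_\ell$. Put
\[
S_\ell=\inf_{v\in X_\ell,\ \|v\|_q=1}\|v\|^2,\qquad A=\{1<|x|<2\},\qquad
T=\{1<|z|<2\}\times(0,1)^{n-4}.
\]

\begin{lemma}\label{poinc}
Let $\varepsilon>0$ and $M\in\{A,T\}$. For all large $\ell$ and all
$v\in X_\ell$,
\[
\|v\|_{H^{k-1}(M)}\le\varepsilon\|\nabla^kv\|_{L^2(M)} .
\]
\end{lemma}

\begin{proof}
Otherwise there are $\ell_m\to\infty$ and $v_m\in X_{\ell_m}$, bounded in
$H^k(M)$, with $\|v_m\|_{H^{k-1}(M)}=1$. A subsequence converges in
$H^{k-1}(M)$ to some $v\ne0$. The rotations by $\pi/\ell_m$ preserve $M$ and
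tend to the identity. So \eqref{sym} gives $v=-v$, a contradiction.
\end{proof}

The next lemma is a version of the covering argument of Lions \cite{Lions}.

\begin{lemma}\label{nonvan}
Let $\ell$ be large, and let $v_m$ be bounded in $X_\ell$ with $\|v_m\|_q=1$.
There are $s_m>0$ and $b_m\in\mathbb Z^{n-4}$ such that a subsequence of
\[
V_m(z,y)=s_m^a\,v_m\bigl(s_mz,s_m(y+b_m)\bigr)
\]
converges weakly to some $V\in X_\ell$ with $V|_T\ne0$.
\end{lemma}

\begin{proof}
The sets $T'=s(T+(0,b))$, with $s\in2^{\mathbb Z}$ and $b\in\mathbb Z^{n-4}$,
tile $\R^n$ up to a null set. The embedding $H^k(T)\subset L^q(T)$, Lemma
\ref{poinc} and scaling give
$\|v\|_{L^q(T')}^2\le C\|\nabla^kv\|_{L^2(T')}^2$ for $v\in X_\ell$, with $C$
independent of $T'$. Summing over the tiles,
\[
1=\|v_m\|_q^q\le C\|v_m\|^2\sup_{T'}\|v_m\|_{L^q(T')}^{q-2}.
\]
So we can choose $s_m,b_m$ with $\|V_m\|_{L^q(T)}\ge c>0$.

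It remains to note that restriction from $X_\ell$ to $L^q(T)$ is compact. Since
$z\ne0$ on $\overline T$, near each point of $\overline T$ the angle $\theta$
in \eqref{sym} can be taken as one of $n$ smooth coordinates. The elements of
$X_\ell$ depend only on the other $n-1$. In dimension $n-1$ the exponent $q$ is
subcritical for $H^k$, so the Rellich-Kondrachov theorem applies.
\end{proof}

\begin{lemma}\label{decay}
For large $\ell$, the infimum $S_\ell$ has a minimizer $U$, and
$E(R)=\|U-\eta(\cdot/R)U\|^2$ satisfies $R^{2k}E(R)\to0$ along $R=2^m$,
$m\to\infty$.
\end{lemma}

\begin{proof}
A minimizer exists by Lemmas \ref{nonvan} and \ref{form}(a). Let $\psi=1-\eta$,
whose derivatives vanish outside $A$. Let $0<\varepsilon\le1$, and take $\ell$
as in Lemma \ref{poinc}. By the Leibniz rule, for $f\in X_\ell$,
\[
\|\psi f\|^2-\langle f,\psi^2f\rangle
\le C_0\|f\|_{H^{k-1}(A)}\|f\|_{H^k(A)}
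\le2C_0\varepsilon\int_A|\nabla^kf|^2dx,
\]
because the terms $\psi^2|\nabla^kf|^2$ cancel. Here $C_0$ depends only on $n$,
$k$ and $\eta$.

Put $\psi_R=\psi(\cdot/R)$ and take $f=R^aU(R\,\cdot)$. Since $\psi_{R/2}=1$
for $|x|\ge R$, we obtain
\[
E(R)\le\langle U,\psi_R^2U\rangle+2C_0\varepsilon E(R/2).
\]
The equation for $U$, H\"older's inequality and the definition of $S_\ell$ give
\[
\langle U,\psi_R^2U\rangle=S_\ell\int|U|^{q-2}(\psi_RU)^2dx
\le\|U\|_{L^q(|x|>R)}^{q-2}\,E(R)\le\tfrac12E(R)
\]
for large $R$. Hence $E(R)\le4C_0\varepsilon E(R/2)$ for large $R$. Choosing
$\varepsilon$ with $4C_0\varepsilon<4^{-k}$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Fix a large $\ell$. If $\Omega$ is a geodesic ball, place its center at $e_n$.
In both cases $\Omega$ and $p=1/x_n$ are invariant under the rotations in
\eqref{sym}. Let $\sigma$ be the infimum for $X=X_\ell\cap D(\Omega)$ and
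$Q=Q_\lambda$.

Take $U$ from Lemma \ref{decay} and define $v_R\in X$ as in Section 3. Lemma
\ref{form}(b), now applied on $X_\ell$, gives \eqref{test} with $S_\ell$ in
place of $S$. By Lemma \ref{decay}, the right side is negative for large
$R=2^m$. Thus $\sigma<S_\ell$.

We claim that some minimizing sequence $v_m$ for $\sigma$ has a nonzero weak
limit $v$. On a ball this is Step 1 of Section 3, with $S_\ell$ in place of
$S$. On $\Hn$, apply Lemma \ref{nonvan} and let $h_m$ be the last coordinate of
$b_m$. Since $v_m$ vanishes for $x_n<0$, the integers $h_m$ are eventually
nonnegative. Dilations and horizontal translations in $y$ preserve $X$ and
$Q_\lambda$, so we may assume that $V_m=v_m(\cdot+h_me_n)$. If $h_m$ has a
constant subsequence, the claim follows.

Suppose instead that $h_m\to\infty$. For
$\phi\in X_\ell\cap C_0^\infty(\R^n)$ and large $m$, apply \eqref{CS} to $v_m$
and $\phi(\cdot-h_me_n)\in X$. The term
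$\lambda\int(x_n+h_m)^{-2k}V_m\phi\,dx$ tends to zero, so
$\langle V,\phi\rangle=\sigma\int|V|^{q-2}V\phi\,dx$. By density we may take
$\phi=V$. Since $0<\|V\|_q\le1$,
\[
S_\ell\|V\|_q^2\le\|V\|^2=\sigma\|V\|_q^q\le\sigma\|V\|_q^2
\]
contradicts $\sigma<S_\ell$. This proves the claim.

By Lemma \ref{form}(a), $\sigma^{1/(q-2)}v$ satisfies \eqref{W} for
$\phi\in X$. Since $v\in X_\ell$, neither side of \eqref{W} changes when
$\phi\in D(\Omega)$ is replaced by $\Pi\phi\in X$. So \eqref{W} holds for all
$\phi\in D(\Omega)$.
\end{proof}

\section{Nonexistence on star-shaped domains: Proof of Theorem \ref{T2}}

Use the ball model, with $\Omega$ star-shaped about the origin, and let
$v\in D(\Omega)$ solve \eqref{W}. For $t>1$, the function $v_t=t^av(t\,\cdot)$
lies in $D(\Omega)$ and has the same norms $\|\cdot\|$ and $\|\cdot\|_q$ as
$v$. Testing with $w=v-v_t$ gives
\begin{equation}\label{dil}
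\tfrac12\|w\|^2=\langle v,w\rangle
=\int|v|^{q-2}vw\,dx+\lambda\int p^{2k}vw\,dx .
\end{equation}
Since $p$ increases with $|x|$, we have
$\int p^{2k}v_t^2dx\le t^{-2k}\int p^{2k}v^2dx$. By Cauchy-Schwarz,
\begin{equation}\label{lin}
\int p^{2k}vw\,dx\ge(1-t^{-k})\int p^{2k}v^2dx .
\end{equation}
Taylor's formula for $|\cdot|^q$ and the equality $\|v_t\|_q=\|v\|_q$ give
\[
\int|v|^{q-2}vw\,dx\le\int F_tw^2dx,\qquad F_t=C_q(|v|+|v_t|)^{q-2}.
\]
We split $F_t$ as in \cite{BK}. It converges in $L^{n/2k}$ as $t\downarrow1$,
so there is $M$ with $\|(F_t-M)^+\|_{n/2k}\le S/2$ for $t$ near $1$. By the
H\"older and Sobolev inequalities,
\[
\int F_tw^2dx\le\tfrac12\|w\|^2+M\|w\|_2^2 .
\]
Finally $\|w\|_2=O(t-1)$, because $v\in H^1(\R^n)$ has bounded support.
Combining this with \eqref{dil} and \eqref{lin} for $\lambda<0$, we get
\[
|\lambda|(1-t^{-k})\int p^{2k}v^2dx=O\bigl((t-1)^2\bigr).
\]
Dividing by $t-1$ and letting $t\downarrow1$ gives $v=0$. \qed

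\section{Symmetry of positive solutions: Proof of Theorem \ref{T4}}

In this section all norms are taken with respect to $dV$. By Theorem \ref{T2}
we may assume $\lambda\ge0$. We first treat $0\le\lambda<\oL$, which includes
the range used in the proof in \cite{LLY}.

The operator $K_\lambda=(P_k-\lambda)^{-1}$, defined by the quadratic form on
$W^{k,2}_0(\Hn)$, is bounded from $L^{q'}$ to $L^q$ by the Sobolev inequality.
All powers of $\Delta_{\Hn}$ are essentially self-adjoint on $C_0^\infty$
\cite{Ch}, and $P_k\ge\oL$. So on $L^2$ we have the norm convergent series
\begin{equation}\label{Neu}
K_\lambda=\sum_{m\ge0}\lambda^m\bigl(L_1^{-1}\cdots L_k^{-1}\bigr)^{m+1}.
\end{equation}
Below, $H$ denotes an open half space bounded by a totally geodesic hyperplane,
and $\tau$ denotes the reflection in $\partial H$.

\begin{lemma}\label{pos}
Let $0\ne f\in L^{q'}$ satisfy $f\circ\tau=-f$, and $f\ge0$ on $H$. Then
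$K_\lambda f>0$ almost everywhere on $H$.
\end{lemma}

\begin{proof}
First let $f\in L^2$. The function $w=L_j^{-1}f$ is odd under $\tau$, so its
restriction to $H$ lies in $W^{1,2}_0(H)$. Since $L_j$ is coercive, testing
with $w^-1_H$ gives $w\ge0$ on $H$. The weak Harnack inequality
\cite[Theorem 8.18]{GT} then gives $w>0$ almost everywhere on $H$. Iterating
and using \eqref{Neu} proves the lemma for $f\in L^2\cap L^{q'}$.

In general, the functions $f_N=f1_{\{|f|\le N\}}\in L^2$ increase on $H$ and
converge to $f$ in $L^{q'}$. Hence $K_\lambda f\ge K_\lambda f_N>0$ on $H$ for
large $N$.
\end{proof}

Let $u=K_\lambda(u^{q-1})$ be a positive solution, and let $\mu$ be the finite
measure $u^qdV$. Choose a ball carrying more than half of its mass. Every
isometry preserving $u$ maps this ball to one that meets it. The group of these
isometries thus has a bounded orbit, and so fixes a point $o$
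\cite[Corollary II.2.8]{BH}. In particular,
\begin{equation}\label{notsym}
u\not\equiv u\circ\tau\quad\text{whenever }o\in H .
\end{equation}

Put $w=u-u\circ\tau$ and $g=u^{q-1}-(u\circ\tau)^{q-1}$, so that
$w=K_\lambda g$, and define
\[
N(H)=\mu\{y\notin H:u(y)>u(\tau y)\}.
\]
Let $h$ be the odd extension of $g^-|_H$. Lemma \ref{pos}, applied to $g+h$ and
to $h$, gives $w^-\le K_\lambda h$ on $H$. Also
$g^-\le(q-1)(u\circ\tau)^{q-2}w^-$. By H\"older's inequality,
\[
\|w^-\|_{L^q(H)}\le C\|g^-\|_{L^{q'}(H)}
\le C'N(H)^{(q-2)/q}\|w^-\|_{L^q(H)} .
\]
So there is $\delta>0$, independent of $H$, such that $N(H)<\delta$ implies
$w\ge0$ on $H$.

Fix a geodesic ray from $o$. Let $H_t\ni o$ be the half space bounded by the
hyperplane orthogonal to the ray at distance $t>0$, with reflection $\tau_t$.
Put
\[
I=\{t>0:u\ge u\circ\tau_t\text{ on }H_t\}.
\]
The set $I$ contains all large $t$, since
$N(H_t)\le\mu(\Hn\setminus H_t)\to0$. It is closed in $(0,\infty)$, since
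$t\mapsto u\circ\tau_t$ is continuous in $L^q$.

It is also open. If $s\in I$, then \eqref{notsym} and Lemma \ref{pos} give
$u>u\circ\tau_s$ almost everywhere on $H_s$. Equivalently, $u<u\circ\tau_s$
almost everywhere outside $H_s$. Every sequence $t_m\to s$ has a subsequence
along which $u\circ\tau_{t_m}\to u\circ\tau_s$ almost everywhere, and then
$N(H_{t_m})\to0$ by dominated convergence. Thus $N(H_t)<\delta$ for $t$ near
$s$.

Hence $I=(0,\infty)$, and $u\ge u\circ\tau$ on every half space $H\ni o$. Given
$d(o,x)<d(o,y)$, take for $H$ the set of points closer to $x$ than to $y$. The
set $B(x,\varepsilon)\setminus B(y,\varepsilon)$ lies in $H$, and its
reflection is $B(y,\varepsilon)\setminus B(x,\varepsilon)$. So the averages
$u_\varepsilon$ of $u$ over geodesic balls of radius $\varepsilon$ satisfy
$u_\varepsilon(x)\ge u_\varepsilon(y)$. Being continuous, they are
nonincreasing functions of $d(o,\cdot)$. Letting $\varepsilon\to0$, the same
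holds for $u$.

\medskip
It remains to check that there is no positive solution when $\lambda\ge\oL$.
This is the only place where Fourier analysis is used. For $0\le\nu<\oL$, the
proof of Lemma \ref{pos} without reflections shows that $K_\nu$ preserves
nonnegativity. Take a bounded, compactly supported $\phi\not\equiv0$ with
$0\le\phi\le u^{q-1}$. Then
$u=K_\nu\bigl((\lambda-\nu)u+u^{q-1}\bigr)\ge K_\nu\phi\ge0$. Helgason's
Plancherel formula \cite{He} gives
\[
\|u\|_2^2\ge\|K_\nu\phi\|_2^2=c\int_\R\int_{\mathbb S^{n-1}}
\frac{|\hat\phi(s,\zeta)|^2\,|\mathfrak c(s)|^{-2}}
{\bigl(\prod_{j=1}^k(s^2/4+(j-\frac12)^2)-\nu\bigr)^2}\,d\zeta\,ds .
\]
The Harish-Chandra function satisfies $|\mathfrak c(s)|^{-2}\asymp s^2$ near
$s=0$. The transform $\hat\phi$ is continuous, and $\hat\phi(0,\zeta)>0$
because it is the integral of $\phi$ against the square root of the Poisson
kernel. As $\nu\uparrow\oL$, the integrand therefore increases to a function
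comparable to $s^{-2}$ near $s=0$. This contradicts $u\in L^2$. \qed

\end{document}
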